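\documentclass[aip,graphicx]{revtex4-1}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{From one inequality to the bound 11/16 in Synchronizing Graph Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Canale's theorem that the critical connectivity of the homogeneous Kuramoto model $\dot\theta_v=\sum_{u\sim v}\sin(\theta_u-\theta_v)$ is at least $11/16$. The stability of his equilibrium is deduced from a single inequality between eight real numbers, averaged over the choice of four edges. The argument takes place in the unweighted graph and computes no eigenvalues.
\end{abstract}

\maketitle

\begin{quotation}
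Identical oscillators synchronize from almost every initial condition if each of them is coupled to a large enough fraction of the others. The threshold for this fraction is the \emph{critical connectivity}. To bound it from below, one exhibits a dense network with a stable state other than synchrony. The hard part is to prove stability, because in such a state some links join oscillators more than a quarter turn apart, and these links are destabilizing. The known proofs that the threshold is at least $11/16$ study a small weighted network, either by diagonalizing a matrix or with a computer, and then transfer the conclusion to a large unweighted one. In this work we compare the destabilizing links directly with the stabilizing ones. The comparison amounts to completing a square and taking an average.
\end{quotation}

\section{Introduction}

Taylor\cite{Taylor} showed in 2012 that the critical connectivity $\mu_c$ is at most $0.9395$. This was lowered to $0.7929$ by Ling, Xu and Bandeira\cite{Ling}, to $0.7889$ by Lu and Steinerberger\cite{Lu}, and to $3/4$ by Kassabov, Strogatz and Townsend\cite{KST}. In 2026 Lepsveridze and Zhang\cite{LZ} excluded nontrivial local minima of the energy slightly below $3/4$, and O'Keeffe\cite{OKupper} reached $0.717$.

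The first lower bounds came from circulant graphs: $0.6809$ from the rings of Wiley, Strogatz and Girvan\cite{WSG}, then $0.6818$ by Canale and Monz\'on\cite{CM}, $0.6828$ by Townsend, Stillman and Strogatz\cite{TSS}, and $0.6838$ by Yoneda, Tatsukawa and Teramae\cite{YTT}. In 2022 Canale\cite{Canale} proved $\mu_c\ge 11/16=0.6875$ with a non-circulant family. His proof has three parts. The first relates the spectrum of a weighted graph to that of an unweighted graph, called its spinning. The second diagonalizes an $8\times8$ matrix depending on the weights. The third estimates the remaining eigenvalues separately, since the dense examples violate the size hypothesis of the first part. The only other proof we know is through O'Keeffe's stronger bound\cite{OKlower} $\mu_c\ge0.6929\ldots$. It uses a perturbation expansion, interval arithmetic, and a blow-up lemma based on Fourier analysis and Hoeffding's inequality.

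Here we prove $\mu_c\ge11/16$ without any of these steps. The graphs and the equilibrium are Canale's; what is new is the proof of stability. The edges that contribute negatively to the Hessian form four regular bipartite graphs, which pair off the eight classes of vertices. Choosing one edge from each therefore selects exactly one vertex from each class. We apply one inequality with constant coefficients to the selected vertices and average. This treats all perturbations at once, whether or not they are constant on the classes.

The tools are classical. The square we complete is the star--mesh transformation, or Kron reduction\cite{DB}, and what is left after it is Euler's identity for the sides and diagonals of a quadrilateral. Averaging over a choice of one vertex per class is a standard device in extremal graph theory.

\section{Preliminaries}

\subsection{Graph theory}

All graphs are finite, simple and unweighted, and $u\sim v$ means that $uv$ is an edge. A graph $G$ with $n$ vertices and minimum degree $\delta$ has \emph{strong density} $\mu(G)=\delta/(n-1)$. Given a set $F$ of edges and a real vector $x$ indexed by the vertices, we write
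$$
S_F(x)=\sum_{uv\in F}(x_u-x_v)^2 .
$$
If $F$ forms a connected spanning subgraph, then $S_F(x)>0$ for every nonconstant $x$.

\subsection{Homogeneous Kuramoto Model}

The model on $G$ is the system
\begin{equation}\label{eq:model}
\dot\theta_v=\sum_{u\sim v}\sin(\theta_u-\theta_v),\qquad \theta\in\R^n .
\end{equation}
A \emph{consensus} is a point whose coordinates agree modulo $2\pi$, and $G$ \emph{synchronizes} if almost every solution converges to a consensus. The \emph{critical connectivity} $\mu_c$ is the infimum of the numbers $\mu$ such that every graph of strong density greater than $\mu$ synchronizes. Thus $\mu_c\ge\mu(G)$ whenever $G$ does not synchronize.

The Jacobian of \eqref{eq:model} at an equilibrium $\theta^*$ is $-H$, where the Hessian $H$ is the symmetric matrix of the quadratic form
\begin{equation}\label{eq:Q}
Q(x)=\sum_{uv\in E(G)}\cos(\theta^*_u-\theta^*_v)\,(x_u-x_v)^2 .
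\end{equation}
The equilibrium is \emph{linearly stable} if $Q(x)>0$ for every nonconstant $x$.

We recall why a linearly stable equilibrium $\theta^*$ that is not a consensus prevents synchronization. The flow preserves the hyperplane $\sum_v\theta_v=\sum_v\theta_v^*$, on which the Jacobian is negative definite. Hence $\theta^*$ attracts a neighborhood of itself in this hyperplane. Adding constant vectors to that neighborhood gives an open subset of $\R^n$ whose orbits converge to translates of $\theta^*$ by constant vectors, and none of these is a consensus.

\section{An inequality between eight numbers}

From now on the index $j$ runs over $\Z_4$.

\begin{proposition}\label{prop}
For all real numbers $a_j,b_j$,
\begin{equation}\label{eq:eight}
\sum_j(b_j-a_{j-1})^2\;\le\;4\sum_j(b_j-a_j)^2+2\sum_j(b_j-a_{j+1})^2 .
\end{equation}
\end{proposition}

\begin{proof}
Completing the square in $b$ gives the identity
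\begin{multline*}
5\left[4(b-p)^2+2(b-q)^2-(b-r)^2\right]\\
=(5b-4p-2q+r)^2+8(p-q)^2-4(p-r)^2-2(q-r)^2 .
\end{multline*}
Put $(b,p,q,r)=(b_j,a_j,a_{j+1},a_{j-1})$, discard the first square on the right, and sum over $j$. Both $(p-q)^2$ and $(p-r)^2$ sum to $\sum_j(a_j-a_{j+1})^2$, while $(q-r)^2$ sums to $2(a_0-a_2)^2+2(a_1-a_3)^2$. So the right side of \eqref{eq:eight} minus its left side is at least
$$
\frac45\Big[\sum_j(a_j-a_{j+1})^2-(a_0-a_2)^2-(a_1-a_3)^2\Big]
=\frac45\,(a_0-a_1+a_2-a_3)^2\ge0 . \qedhere
$$
\end{proof}

\section{The lower bound for the critical connectivity}

Fix integers $k>d\ge1$. The graph $G_{k,d}$ consists of eight disjoint cliques $A_j,B_j$, called \emph{classes}, with $k$ vertices each, together with the following sets of edges (Figure~\ref{fig}):
\begin{align*}
E_0&:\ \text{all edges between $A_j$ and $A_{j+1}$, and between $B_j$ and $B_{j+1}$},\\
E_1&:\ \text{all edges between $B_j$ and $A_j$},\\
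E_2&:\ \text{all edges between $B_j$ and $A_{j+1}$},\\
E_3&:\ \text{a $d$-regular bipartite graph between $B_j$ and $A_{j-1}$, for each $j$}.
\end{align*}
Any $d$-regular bipartite graphs will do. Canale's choice is to label both sides by $\Z_k$ and join $i$ to $i,i+1,\dots,i+d-1$. Every vertex lies on $k-1$ edges of its clique, and on $2k$, $k$, $k$ and $d$ edges of $E_0$, $E_1$, $E_2$ and $E_3$ respectively. Therefore
\begin{equation}\label{eq:density}
\mu(G_{k,d})=\frac{5k+d-1}{8k-1}.
\end{equation}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,font=\small}]
\foreach \x in {0,1,2,3}{
  \node (A\x) at (90*\x:2.4) {$A_{\x}$};
  \node (B\x) at (90*\x+30:2.4) {$B_{\x}$};
}
\foreach \x/\y/\z in {0/1/3,1/2/0,2/3/1,3/0/2}{
  \draw[dotted] (A\x)--(A\y);
  \draw[dotted] (B\x)--(B\y);
  \draw[very thick] (B\x)--(A\x);
  \draw (B\x)--(A\y);
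  \draw[dashed] (B\x)--(A\z);
}
\end{tikzpicture}
\caption{The classes of $G_{k,d}$, placed at their phases, with $E_0$ dotted, $E_1$ thick, $E_2$ thin and $E_3$ dashed. The dashed lines form a perfect matching of the classes.}
\label{fig}
\end{center}
\end{figure}

Set $t=1-d/k$ and $\beta=\arctan t\in(0,\pi/4)$, and define
$$
\theta^*=\frac{j\pi}2\ \text{ on } A_j,\qquad \theta^*=\frac{j\pi}2+\beta\ \text{ on } B_j .
$$
This point is not a consensus. Along an edge of $E_1$, $E_2$ or $E_3$, the phase of the $B$-end minus that of the $A$-end is, modulo $2\pi$, equal to $\beta$, $\beta-\pi/2$ or $\beta+\pi/2$ respectively. In \eqref{eq:model} the clique edges contribute nothing, and the edges of $E_0$ cancel in pairs. What remains at a vertex of $A_j$ is
$$
k\sin\beta-k\cos\beta+d\cos\beta=k\cos\beta\,(\tan\beta-t)=0,
$$
and at a vertex of $B_j$ it is the negative of this. So $\theta^*$ is an equilibrium.

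\begin{lemma}\label{lem}
If $k>2d$, then $\theta^*$ is linearly stable.
\end{lemma}

\begin{proof}
Let $x$ be nonconstant and write $S_i=S_{E_i}(x)$. The cosine in \eqref{eq:Q} is $1$ on the cliques, $0$ on $E_0$, $\cos\beta$ on $E_1$, $\sin\beta$ on $E_2$, and $-\sin\beta$ on $E_3$. Discarding the clique terms,
\begin{equation}\label{eq:QS}
Q(x)\ge\cos\beta\,\left(S_1+tS_2-tS_3\right).
\end{equation}

To bound $S_3$, choose independently for each $j$ a uniformly random edge between $A_{j-1}$ and $B_j$, and let $a_{j-1}$ and $b_j$ be the values of $x$ at its two ends. By regularity, each of the eight chosen vertices is uniformly distributed in its class. The vertex chosen in $B_j$ is independent of those chosen in $A_j$ and $A_{j+1}$, since these come from other edges. Hence
$$
\E\sum_j(b_j-a_{j-1})^2=\frac{S_3}{kd},\qquad
\E\sum_j(b_j-a_j)^2=\frac{S_1}{k^2},\qquad
\E\sum_j(b_j-a_{j+1})^2=\frac{S_2}{k^2}.
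$$
Taking expectations in Proposition~\ref{prop}, and using $d/k=1-t$, we get
$$
S_3\le(1-t)(4S_1+2S_2).
$$
Substituting this in \eqref{eq:QS} gives
\begin{equation}\label{eq:final}
Q(x)\ge\cos\beta\,\left[(2t-1)^2\,S_1+t(2t-1)\,S_2\right].
\end{equation}
Both coefficients are positive, because $k>2d$ means $t>1/2$. The edges of $E_1\cup E_2$ completely join consecutive classes in the cyclic order $A_0,B_0,A_1,B_1,\dots,A_3,B_3$, so they form a connected spanning subgraph. Thus $S_1+S_2>0$, and $Q(x)>0$.
\end{proof}

\begin{theorem}[Canale\cite{Canale}]
The critical connectivity satisfies $\mu_c\ge 11/16$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}, the graph $G_{2d+1,d}$ does not synchronize for any $d\ge1$. By \eqref{eq:density},
$$
\mu_c\ge\mu(G_{2d+1,d})=\frac{11d+4}{16d+7},
$$
and the right side tends to $11/16$ as $d\to\infty$.
\end{proof}

The constants in Proposition~\ref{prop} come from the limiting case $k=2d$. There $t=1/2$, and the total weights of $E_1$, $E_2$ and $E_3$ in \eqref{eq:Q} are in the ratio $4:2:-1$. For
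$$
(a_0,a_1,a_2,a_3)=(5,0,-5,0),\qquad (b_0,b_1,b_2,b_3)=(4,-3,-4,3),
$$
inequality \eqref{eq:eight} is the equality $160=4\cdot20+2\cdot40$. When $k=2d$, the vector equal to $a_j$ on $A_j$ and to $b_j$ on $B_j$ therefore has $Q(x)=0$. So the hypothesis of Lemma~\ref{lem} cannot be relaxed to $k\ge2d$.

\section{Consequences}

Lemma~\ref{lem} covers every graph in Canale's extremal family, $d=\lceil k/2\rceil-1$ with $k\ge3$, and it allows arbitrary regular bipartite graphs in $E_3$. The equilibrium is a strict local minimum, up to rotation, of the energy $\sum_{uv\in E(G)}(1-\cos(\theta_u-\theta_v))$, whose Hessian is $H$. The bound $11/16$ therefore also holds when the critical connectivity is defined through local minima, as in recent work\cite{LZ,OKlower}.

We have not considered the NP-hardness statement that Canale derives as a side result, and our argument does not reach O'Keeffe's value $0.6929\ldots$. His examples also have a small number of classes, and it would be interesting to know whether an inequality like \eqref{eq:eight} can replace the computer verification of their stability.

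\end{document}
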